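# Exact transition field for the Hamiltonian motion of a domain wall in a random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hamiltonian equation of motion of the random-field $\phi^4$ theory on a two-dimensional strip of arbitrary width, taken continuous along the direction of propagation. We prove that the wall has a sharp dynamic transition, at a field fixed exactly by the third moment of the metastable magnetization. Above this field a sufficiently sharp wall can run away, approaching the limiting speed and gaining energy for all time. Below it, no initial state of the wall does so. The transition field is of fourth order in the disorder strength $\Delta$, and the rate of energy gain vanishes there with exponent one. Under relaxational dynamics the same wall is pinned up to fields of order $\Delta$.

## Introduction

The motion of a domain wall through a disordered magnet is usually described by relaxational equations. Their depinning exponents have been measured in extensive simulations [1,2], and pinned and ballistic phases have been established rigorously [3,4]. These proofs use the comparison principle, which fails when energy is conserved.

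Much less is known about the Hamiltonian equation of motion. Dong, Zheng and Zhou [5] integrated it for the lattice $\phi^4$ theory with $m^2=6$, $g=1.8$ and $\Delta=6$. From times up to $10^4$ they estimated $H_c=0.9828(3)$ and $\beta=1.06(1)$, and concluded that the transition differs from the relaxational one. Inertia is also known to make depinning discontinuous in mean-field theory [6], and weak damping lowers the threshold in micromagnetic simulations [7]. We know of no exact threshold for the Hamiltonian field equation with disorder, and of no proof that its wall keeps moving forever.

The closest ideas come from relativistic field theory. A driven wall in a clean medium accelerates indefinitely [8], and Galvão-Sousa and Jerrard derived this law of motion rigorously for thin walls over bounded times [9]. Bödeker and Moore argued at one-loop order that a wall in a thermal plasma runs away when a mean-field potential favors the new phase [10]. Our criterion is the quenched counterpart of theirs. What is new is its exact form for a random field, and a proof that it decides the dynamics for infinite times.

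The purpose of this paper is to replace the numerical evidence for a distinct Hamiltonian transition by a theorem. For this we remove the lattice spacing along the direction of motion. The transition obtained is the onset of runaway. Our results neither confirm nor refute the lattice exponents of Ref. [5].

## The model

We take $L$ coupled chains, periodic in the chain index $i$, with

$$\mathcal H=\sum_i\int dx\Big[\tfrac12\pi_i^2+\tfrac12(\partial_x\phi_i)^2+\tfrac12(\phi_{i+1}-\phi_i)^2-\tfrac12m^2\phi_i^2+\tfrac g{4!}\phi_i^4-(h_i+H)\phi_i\Big].$$

On each cell $j\le x<j+1$ of each chain, $h_i(x)$ is an independent variable, uniform in $[-\Delta,\Delta]$. The cells with a given $j$ form column $j$. The equation of motion is

$$\partial_t^2\phi=\nabla^2\phi+f(\phi)+h+H,\qquad f(\phi)=m^2\phi-g\phi^3/6, \tag{1}$$

where $\nabla^2$ includes the lattice Laplacian in $i$. Put $c_0^2=6m^2/g$ and $H_0=m^2c_0$. Throughout we assume

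$$0<\Delta\le0.23H_0,\qquad 0\le H\le0.14H_0. \tag{2}$$

This includes the couplings of Ref. [5], for which $H_0\approx26.8$.

The roots of $f+H\pm\Delta=0$ are super- and subsolutions. They enclose static states $\phi^\pm$ with

$$-1.1c_0\le\phi^-<-\tfrac23c_0,\qquad 0.85c_0\le\phi^+\le1.15c_0 .$$

In these ranges $f'\le-\kappa^2$, with $\kappa^2=m^2/3$. By the maximum principle, $\phi^\pm$ are unique, and changing column $j$ changes $\phi^\pm(x)$ and $\partial_x\phi^\pm(x)$ by at most $Ce^{-\kappa|x-j|}$. We use these relaxed domains, so the medium is strictly at zero temperature. The letters $c,C$ denote positive constants.

Let $\langle\cdot\rangle$ average over the disorder and over one cell. Let $\mu=\langle\phi^-\rangle$ and $\mu_n=\langle(\phi^--\mu)^n\rangle$. The displacement $u=\phi-\phi^-\in\mathbb R^L$ obeys $u_{tt}-u_{xx}=-W'(u,x)$, where the prime is the gradient in $u$ and

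$$W=\sum_i\Big[\tfrac12(u_{i+1}-u_i)^2+\tfrac12\big(\tfrac g2(\phi_i^-)^2-m^2\big)u_i^2+\tfrac g6\phi_i^-u_i^3+\tfrac g{24}u_i^4\Big].$$

We split $W=\bar W+\rho$. The fluctuating part is $\rho=\sum_i[a_i(x)u_i^2+b_i(x)u_i^3]$, with $\langle a_i\rangle=\langle b_i\rangle=0$. The mean part is $\bar W=\sum_i[\frac12(u_{i+1}-u_i)^2+w(u_i)]$, with

$$w(z)=\tfrac g{24}z^2\big[(z+2\mu)^2-2\Gamma\big],\qquad \Gamma=c_0^2-\mu^2-3\mu_2. \tag{3}$$

Note that $w''(0)\ge\kappa^2$. The quantity $P=-\min w$ is positive exactly when $\Gamma>0$.

Initially $u=u_t=0$ for $x>0$. In the light-cone variables $s=t-x$ and $\alpha=(t+x)/2$, $u$ then vanishes for $s\le0$, and

$$p\equiv\partial_\alpha u=-\tfrac12\int_0^sW'(u,\alpha-s'/2)\,ds'. \tag{4}$$

At bounded $s$, $\alpha$ is the time up to a bounded shift. The energy of $u$ ahead of the ray $s=\sigma$ satisfies

$$E(\sigma,\alpha)=\int_0^\sigma\big(|u_s|^2+\tfrac12W\big)ds,\qquad \partial_\alpha E=-\big(W+\tfrac12|p|^2\big)_{s=\sigma}. \tag{5}$$

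We say that the wall *runs away* if $\liminf_{\alpha\to\infty}E(\sigma,\alpha)/\alpha>0$ for some finite $\sigma$. For $\Gamma>0$ we locate it at $s_w(\alpha)=\inf\{s:\bar W(u)<0\}$, the first point at which the field has passed into the new phase.

We consider two initial states, each of thickness proportional to a small parameter $\varepsilon$.

- The *wall at rest* has $u=\chi(-x/\varepsilon)(\phi^+-\phi^-)$ and $u_t=0$. Here $\chi$ rises smoothly from $0$ to $1$ on $[0,1]$. This is the analogue of the perfect wall of Ref. [5].
- A *launched wall* has $u_i=U(-x/\varepsilon)$ and $u_t=-u_x$ for $-\Lambda\varepsilon\le x\le0$, and is arbitrary further left. Here $U\in H^1[0,\Lambda]$, $U(0)=0$ and $\int_0^\Lambda w(U)<0$.

**Theorem.** *Assume (2), and let $L$ be any finite width.*

*(i) The equation*

$$H_c=\frac g6\,\mu_3(H_c) \tag{6}$$

*has exactly one solution. It satisfies $0<H_c<\min(0.005H_0,\Delta/9)$, and $H_c=k_L\Delta^4+O(\Delta^6)$ with $k_L>0$.*

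*(ii) Let $H<H_c$. Almost surely, for all initial data of locally finite energy that vanish for $x>0$, and for every $\sigma$, we have $E(\sigma,\alpha)/\alpha\to0$. The time average of $|u|^2$ along every ray $s=\sigma$ also tends to zero.*

*(iii) Let $H>H_c$. As $\varepsilon\to0$, a launched wall runs away with probability tending to one, and the wall at rest does so with probability bounded away from zero. On these events $s_w(\alpha)$ converges to a finite limit, so the wall speed is $1$. Moreover $E(s_w,\alpha)/\alpha$ eventually stays between two positive constants.*

*(iv) As $H\downarrow H_c$, $P\sim A(H-H_c)$ with $A>0$. Given $\delta>0$ and sufficiently small $H-H_c>0$, there is a launched profile for which, with probability tending to one as $\varepsilon\to0$,*

$$(1-\delta)LP\le E(s_w,\alpha)/\alpha\le(1+\delta)LP\quad\text{for all large }\alpha .$$

*The leading wall positions in the $L$ chains then differ by $O(1/\alpha)$.*

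*(v) If $\partial_t^2\phi$ in Eq. (1) is replaced by $\partial_t\phi$, the wall at rest is almost surely pinned whenever $H<\Delta$, for every $\varepsilon$.*

## Analytical solutions

### The transition field

Averaging the static equation gives $\langle f(\phi^-)\rangle=-H$, that is,

$$\tfrac g6|\mu|\,\Gamma=H-\tfrac g6\mu_3. \tag{7}$$

Thus Eq. (6) is equivalent to $\Gamma=0$.

Let $\phi_0^\pm$ be the outer roots of $f+H=0$. Since $f$ is convex and decreasing on the range of $\phi^-$, Jensen's inequality gives $|\mu|\le|\phi_0^-|\le c_0$. The maximum principle gives $\partial_H\phi^->0$. Therefore

$$\Gamma'(H)=\big\langle(6|\phi^-|-4|\mu|)\,\partial_H\phi^-\big\rangle>0 .$$

At $H=0$ we have $|\phi^-|\ge0.85c_0$, so the shifted state $\phi^-+2|\mu|$ is at least $0.6c_0$. The mean energy density is strictly convex on fields above $c_0/\sqrt3$, and $\phi^+$ is its minimizer there. By symmetry $\phi^+$ and $\phi^-$ have equal mean energy. The shifted state exceeds this energy by $w(2|\mu|)$. It differs from $\phi^+$, since otherwise $f(\phi^-+2|\mu|)=f(\phi^-)$ would make $\phi^-$ constant. Hence $w(2|\mu|)>0$, which means $\Gamma(0)<0$.

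If $\phi^-$ lies in an interval of length $D$, then $g|\mu_3|/6\le H_0(D/c_0)^3/4$. Taking $D=0.44c_0$ shows that $\Gamma>0$ for $H\ge0.022H_0$. So $H_c$ exists and is unique. For $H\le0.022H_0$ we have $|\phi^-|\ge0.83c_0$ and $|f'|\ge m^2$, so $D\le\min(0.27c_0,2\Delta/m^2)$. This gives the upper bounds in (i).

For small $\Delta$, put $\mathcal G=(-\nabla^2+2m^2)^{-1}$ and $\psi=\mathcal Gh$. At $H=0$,
$$\phi^-=-c_0+\psi+\tfrac12gc_0\,\mathcal G\psi^2+O(\Delta^3).$$
The moment $\mu_3$ is smooth in $(H,\Delta)$ and even in $\Delta$. With $\vartheta=\psi^2-\langle\psi^2\rangle$ we obtain

$$H_c=\tfrac14g^2c_0\,\langle\vartheta\,\mathcal G\vartheta\rangle+O(\Delta^6).$$

The first term is positive and proportional to $\Delta^4$. This proves (i).

### Fields below $H_c$

Here $\bar W\ge c(|u|^2+|u|^4)$. Write $[F]_T=T^{-1}\int_0^\infty e^{-\alpha/T}F\,d\alpha$ for the average along a ray, and restrict $s$ to a bounded interval. Since $E$ is bounded below, Eq. (5) gives

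$$[W+\tfrac12|p|^2]_T\le C/T. \tag{8}$$

Since $W\ge c|u|^4-C$, both $[|u|^2+|u|^4]_T$ and $[|p|^2]_T$ are uniformly bounded. Call their upper limits $X(s)$ and $\Pi(s)$.

Equation (4) implies $\partial_\alpha\bar W=-\partial_s|p|^2-\rho'\cdot p$. Integrating in $s$, averaging, and using Fatou's lemma, we find

$$\Pi(s)\le C\int_0^s\sqrt{X\Pi}\,ds'. \tag{9}$$

Let $\rho_n$ be $\rho$ with its coefficients averaged over $[x,x+n]$, for an integer $n$. Then $\rho-\rho_n=\partial_x\hat\rho$, where the coefficients of $\hat\rho$ are $O(n)$. Integration by parts along the ray gives
$$\limsup_T|[\rho-\rho_n]_T|\le Cn\sqrt{X\Pi}.$$

Each column changes a coefficient of $\rho_n$ by at most $C/n$, with exponential decay outside the averaging window. By the bounded-differences inequality and the ergodic theorem, these coefficients exceed a fixed small constant only on a set of $x$ of density at most $Ce^{-cn}$. Off that set $\bar W+\rho_n\ge c(|u|^2+|u|^4)$. On it the same bound holds up to an additive constant. Equation (8) now yields

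$$X\le C(n^2\Pi+e^{-cn})\qquad\text{for all }n\ge1.$$

Choosing $n$ of order $\ln(C_1/\Pi)$, with $C_1$ large, turns Eq. (9) into
$$\Pi(s)\le C\int_0^s\Pi\ln(C_1/\Pi)\,ds'.$$
Osgood's uniqueness lemma gives $\Pi\equiv0$, and then $X\equiv0$. Equation (5) gives $E=o(\alpha)$. This proves (ii).

### The initial stage above $H_c$

Define $\bar p=-\frac12\int_0^s\bar W'(u)\,ds'$ and

$$Q(\sigma,\alpha)=\int_0^\sigma\bar W\,ds,\qquad G(\sigma,\alpha)=\int_0^\sigma(\sigma-s)|u_s|^2ds,\qquad K=G+\alpha Q .$$

Up to normalization, $K$ is the generator of Lorentz boosts. From Eq. (4),

$$\partial_\alpha|u_s|^2=-\partial_sW-\tfrac12\rho_x, \tag{10}$$

$$\partial_\alpha Q=-|\bar p(\sigma)|^2+Y^1,\qquad \partial_\alpha G=-Q-Y^2-\tfrac12\int_0^\sigma Y^3\,d\sigma'. \tag{11}$$

The terms $Y^k(\sigma,\alpha)$ are linear in the disorder coefficients:

$$Y^1=-\tfrac12\int_0^\sigma\bar W'\cdot\!\int_0^s\rho'\,ds'\,ds,\qquad Y^2=\int_0^\sigma\rho\,ds,\qquad Y^3=\int_0^\sigma\rho_x\,ds .$$

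Without these terms, $Q$ and $K$ would be nonincreasing.

Put $\hat s=s/\varepsilon$ and $\hat\alpha=\varepsilon\alpha$. Equation (4) becomes a locally Lipschitz ordinary differential equation in $H^1[0,\Lambda]$ with rapidly varying coefficients. By the ergodic theorem and the Bogoliubov averaging principle, its solution converges almost surely, on bounded intervals of $\hat\alpha$, to that of

$$\partial_{\hat\alpha}u=-\tfrac12\int_0^{\hat s}\bar W'(u)\,d\hat s'. \tag{12}$$

This equation has global solutions, by Eq. (10) with $\rho=0$. By d'Alembert's formula, the limiting profile at $\hat\alpha=0$ is $U(\hat s)$ for a launched wall. For the wall at rest it is $\chi(\hat s)J$, with $J=\frac12(\phi^+-\phi^-)(0)$.

We need Eq. (12) to reach $Q(\Lambda)<0$ at some time $\hat\alpha_0>0$. For a launched wall this holds at every time. For the wall at rest, first let all components of $J$ equal $J_0=\frac12(\phi_0^+-\phi_0^-)$. Then $|\mu|\le J_0\le2|\mu|$. Since

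$$w'(z)=\tfrac g6z\,[(z+\mu)(z+2\mu)-\Gamma],$$

$J_0$ lies between the barrier top $z_1$ and the minimum $z_2$ of $w$.

For a step profile, Eq. (12) has the self-similar solution $u_i=\Theta(r)$, with $r^2=2\hat s\hat\alpha$ and

$$\Theta''+\Theta'/r=-w'(\Theta),\qquad \Theta(0)=J_0,\quad\Theta'(0)=0 .$$

The same equation is used for bubble collisions [11]. The quantity $\frac12\Theta'^2+w(\Theta)$ starts below $w(z_1)$ and decreases at the rate $\Theta'^2/r$. A persistent oscillation would make $\int\Theta'^2dr/r$ diverge, so $\Theta\to z_2$. Hence $Q<0$ on a long enough interval.

Equation (12) is invariant under $(\hat s,\hat\alpha)\to(\hat s/\lambda,\lambda\hat\alpha)$. For large $\lambda$ this takes $\chi$ close to a step in $L^1$, and bounded solutions depend continuously on their data in $L^1$. Thus $\chi J_0$ also reaches $Q<0$, for suitable $\Lambda$ and $\hat\alpha_0$. So does $\chi J$ for all $J$ in a small ball around $J_0$. This ball has positive probability, since it suffices that $h$ be small in finitely many columns.

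Set $S=\Lambda\varepsilon$ and $\alpha_0=\hat\alpha_0/\varepsilon$, so that $\alpha_0S$ is constant. With the probabilities stated in (iii), we have

$$\sup_{s\le S,\,\alpha\le\alpha_0}|u|\le C,\qquad \int_0^S|u_s|^2ds\Big|_{\alpha_0}\le C\alpha_0,\qquad \alpha_0Q(S,\alpha_0)\le-q,\qquad \max_{\sigma\le S}K(\sigma,\alpha_0)\le M_0. \tag{13}$$

The constants, including $q>0$, are deterministic and independent of $\varepsilon$. It remains to show that the motion then continues forever.

### Bounds near the light cone

Fix a constant $M>M_0+1$ that exceeds the bound on $G(S,\alpha_0)$ implied by (13). Fix $0<\eta<\min(q,1)/7$. Let

$$\sigma(\alpha)=\max\{\sigma\le S:\ G(\sigma,\alpha')\le M\text{ for }\alpha_0\le\alpha'\le\alpha\}.$$

This function is nonincreasing. The accumulated errors are

$$\Xi_1=\int_{\alpha_0}^\alpha\alpha'Y^1d\alpha',\qquad \Xi_{2,3}=\int_{\alpha_0}^\alpha Y^{2,3}d\alpha' .$$

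Let $\alpha_*$ be the first time at which some $|\Xi_k(\sigma,\alpha)|$ with $\sigma\le\sigma(\alpha)$ reaches $\eta$. We work in the region $\alpha_0\le\alpha\le\alpha_*$, $\sigma\le\sigma(\alpha)$. Constants below are independent of $\varepsilon$ and $\alpha_*$.

With $\tilde G=G(\sigma,\alpha_0)-\int_{\alpha_0}^\alpha Q\,d\alpha'$, Eq. (11) gives

$$|G-\tilde G|\le2\eta,\qquad K(\sigma,\alpha)+\int_{\alpha_0}^\alpha\alpha'|\bar p(\sigma)|^2d\alpha'\le K(\sigma,\alpha_0)+3\eta. \tag{14}$$

In particular $\alpha Q\le M_0+3\eta$.

Choose $u_0>0$ so that $\bar W\ge c(|u|^2+|u|^4)$ for $|u|\le u_0$. Let $s_1(\alpha)$ be the first point where $|u|=u_0$, or $\sigma(\alpha)$ if there is none before it. In the first case,

$$u_0^4\le4\int_0^{s_1}|u|^2ds\int_0^{s_1}|u_s|^2ds\le\frac C\alpha\,\frac M{\sigma(\alpha)-s_1}.$$

In both cases, therefore,

$$\sigma(\alpha)-s_1\le\frac C\alpha,\qquad \int_0^s(|u|^2+|u|^4)\,ds'\le CQ(s,\alpha)+C(s-s_1)_+\le\frac C\alpha. \tag{15}$$

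Equation (10) now gives $\int|u_s|^2ds\le C\alpha$. Then $|u|^3\le3\|u^2\|_2\|u_s\|_2$ shows that $|u|\le R$ for a constant $R$. Also $K\ge\alpha Q\ge-C$, so Eq. (14) gives

$$\int\alpha\,|\bar p(s,\alpha)|^2d\alpha\le C\qquad\text{for each }s. \tag{16}$$

The radiation emitted ahead of the wall is controlled by

$$Z(s,\alpha)=|\bar p(s)|+\int_0^s\big(|\bar p|+|u|^2\big)ds' .$$

The Hessian of $\bar W$ at $0$ is invertible, so $|\int_0^su\,ds'|\le CZ$. Integrating by parts when $n=1$, we obtain for any function $d$

$$\Big|\int_0^sd(s')\,u_i^n\,ds'\Big|\le C\|d\|_{C^1}Z(s,\alpha),\qquad n=1,2. \tag{17}$$

It follows that $|p|\le CZ$. We also have $\int_0^sZ\,ds'\le CZ(s)$ and $Z\le C\int_0^s|u|\,ds'\le CS$.

For every rectangle $I\times[\alpha_0,\alpha]$ in the region,

$$\int_{\alpha_0}^\alpha\!\int_I\alpha'Z^2\,ds\,d\alpha'\le C|I|^{3/4}. \tag{18}$$

Indeed, the terms containing $\bar p$ contribute $C|I|$ by Eq. (16). For the remaining term, Eq. (15) gives
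$$\alpha'\Big(\int_0^s|u|^2\Big)^2\le CQ+C(s-s_1)_+.$$
Here $\int Q\,d\alpha'\le C$ by Eq. (14), while
$$\int_I(s-s_1)_+\,ds\le C\alpha'^{-1}\min(|I|,1/\alpha')\le C|I|^{3/4}\alpha'^{-5/4}.$$

### Control of the disorder

**Lemma.** *Outside an event whose probability vanishes as $\varepsilon\to0$, the bounds (13) imply $|\Xi_k|\le CS^{1/4}$ throughout the region.*

The idea is that the wall meets fresh disorder, so each $\Xi_k$ is nearly a martingale. We use the standard tools of martingale approximation and dyadic chaining.

*Decomposition.* Let $\mathcal F_j$ be generated by the columns up to $j$. Write each coefficient $d\in\{a_i,b_i\}$, at $x=\alpha'-s/2$, as $\sum_jD_j$, where

$$D_j=\mathbb E[d|\mathcal F_j]-\mathbb E[d|\mathcal F_{j-1}]+\mathbf 1_{[j,j+1)}(\alpha')\,\mathbb Ed .$$

The locality of $\phi^-$ and $\langle d\rangle=0$ give

$$|D_j|+|\partial_sD_j|\le Ce^{-\kappa|\alpha'-j|},\qquad \mathbb E\Big[\int_{\mathbb R}D_j\,d\alpha'\,\Big|\,\mathcal F_{j-1}\Big]=0. \tag{19}$$

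Let $Y_j^k(v;I)$ denote $Y^k$ evaluated on a profile $v$, with $D_j$ in place of $d$ and with the outer integral taken over $I$.

For integers $j\ge\alpha_0$, let $v_j$ be the solution of Eq. (4) at time $j$ in a modified problem. In this problem $h$ is set to zero in all columns from $j$ on, and $W'$ is cut off outside $|u|\le R$ so as to be bounded and globally Lipschitz. Then $v_j$ is $\mathcal F_{j-1}$-measurable. Hence

$$\xi^1_j(I)=j\int_{\mathbb R}Y^1_j(v_j;I)\,d\alpha',\qquad \xi^{2,3}_j(I)=\int_{\mathbb R}Y^{2,3}_j(v_j;I)\,d\alpha'$$

are martingale differences in $j$, and they are additive in $I$.

*Distance between $u$ and $v_j$.* Fix $(\sigma,\alpha)$ in the region, and let $\alpha_0\le j\le\alpha$. For $s\le\sigma$, put

$$Z_j(s)=e^{-\kappa j/4}+\int_0^\alpha e^{-\kappa|j-\alpha'|/4}Z(s,\alpha')\,d\alpha' .$$

Equation (18), with $Z\le CS$ for $\alpha'\le\alpha_0$, gives

$$\sum_jj\int_IZ_j^2\,ds\le C|I|^{3/4},\qquad I\subset[0,\sigma]. \tag{20}$$

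Let $y$ be the difference between the true and modified solutions. It is $O(e^{-\kappa j})$ at $\alpha'=0$. For $\alpha'\le j$, the two sets of coefficients differ by $Ce^{-\kappa(j-\alpha')}$ in $C^1$. By Eq. (17),

$$|\partial_{\alpha'}y|\le Ce^{-\kappa(j-\alpha')}Z+C\int_0^s|y|\,ds' .$$

Apply Gronwall's inequality to $\int_0^s|y|\,ds'$. Its growth rate is at most $CS\le\kappa/2$, and we obtain $|y(s,j)|\le CZ_j(s)$. Together with $|p|\le CZ$, this gives

$$|u(s,\alpha')-v_j(s)|\le Ce^{\kappa|\alpha'-j|/4}Z_j(s),\qquad 0\le\alpha'\le\alpha. \tag{21}$$

In particular $|v_j|\le R+1$ and $\int_0^\sigma|v_j|^2ds\le C/j$.

*Remainders.* We now show that

$$\Xi_k(\sigma,\alpha)=\sum_{\alpha_0\le j\le\alpha}\xi_j^k([0,\sigma])+O(S^{1/2}). \tag{22}$$

For $k=1$ there are three differences between the two sides.

First, the ranges of $j$ and $\alpha'$ differ at their ends. By the exponential decay in Eq. (19), this costs at most $C\sup\alpha'(\int|u|\,ds)^2+C\sup j(\int|v_j|\,ds)^2\le CS$.

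Second, the factor $\alpha'$ is replaced by $j$. This costs $C\iint|u|Z\,ds\,d\alpha'\le CS^{1/2}$, by Eqs. (15) and (18) and the Cauchy–Schwarz inequality.

Third, $u$ is replaced by $v_j$. Put $y_j=u-v_j$, and note that $Y^1$ is bilinear in $\bar W'$ and $\rho'$. When $\bar W'$ is varied, we bound the inner integral by Eq. (17). When $\rho'$ is varied, we exchange the integrals and use $\int_s^\sigma\bar W'=2[\bar p(s)-\bar p(\sigma)]$. When both are varied, the result is quadratic in $y_j$. Thus

$$|Y^1_j(u)-Y^1_j(v_j)|\le Ce^{-\kappa|\alpha'-j|}\int_0^\sigma\big(|y_j|^2+Z^2+|\bar p(\sigma)|^2\big)ds .$$

After multiplying by $j$, summing and integrating, Eqs. (16), (18), (20) and (21) bound the total by $CS^{3/4}$.

For $k=2,3$, the end terms are $O(S)$ by Eq. (15). Replacing $u$ by $v_j$ costs
$$Ce^{-\kappa|\alpha'-j|}\int_0^\sigma\big(j^{-1/2}|u|^2+j^{1/2}|y_j|^2\big)ds,$$
whose total is $O(S^{1/2})$. This proves Eq. (22).

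*Martingale terms.* Let $\beta_j(I)$ be the supremum of $|\xi_j^k(I)|$ over all coefficients obeying the first bound in Eq. (19). It depends only on $v_j$. The exponential Azuma–Hoeffding supermartingale shows that

$$\Big|\sum_{\alpha_0\le j\le n}\xi^k_j(I)\Big|\le|I|^{1/4}+|I|^{-1/2}\sum_{\alpha_0\le j\le n}\beta_j(I)^2\qquad\text{for all }n, \tag{23}$$

except with probability $2\exp(-|I|^{-1/4})$. The sum of these probabilities over all dyadic subintervals of $[0,S]$ vanishes as $S\to0$.

For $k=1$, use Eqs. (17) and (21) and average over $\alpha'\in[j-1,j]$. This bounds the inner integral of $Y^1_j(v_j)$ by $Ce^{-\kappa|\alpha'-j|}Z_j$. Therefore
$$\beta_j(I)^2\le Cj^2\int_I|v_j|^2\int_IZ_j^2\le Cj\int_IZ_j^2 .$$
For $k=2,3$, we have $\beta_j(I)\le C\int_I|v_j|^2\le C\min(|I|,1/j)$.

In all cases $\sum_{j\le\alpha}\beta_j(I)^2\le C|I|^{3/4}$ for $I\subset[0,\sigma]$. The right side of Eq. (23) is then at most $C|I|^{1/4}$. Finally, $[0,\sigma)$ is a union of dyadic intervals, with at most one of each length. Summing over them proves the Lemma.

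### Runaway

For small $\varepsilon$, the Lemma gives $|\Xi_k|<\eta/2$ up to $\alpha_*$. Hence $\alpha_*=\infty$, and all the bounds above hold for all time. Equation (14) gives

$$\alpha\,\partial_\alpha\tilde G=-\alpha Q\ge\tilde G-K(\sigma,\alpha_0)-5\eta. \tag{24}$$

Thus $[\tilde G-K(\sigma,\alpha_0)-5\eta]/\alpha$ is nondecreasing. For $\sigma=S$ it starts at or above $(q-5\eta)/\alpha_0>0$, so $G(S,\alpha)$ reaches $M$ in finite time.

At any later time $\alpha$, the function $G(\sigma(\alpha),\cdot)$ has already taken the value $M$. At that moment $\tilde G\ge M-2\eta$, and by Eq. (24) $\tilde G$ has increased since. Consequently

$$\alpha Q(\sigma(\alpha),\alpha)\le-(M-M_0-7\eta)<0 .$$

So $s_w$ exists, and $s_1\le s_w<\sigma(\alpha)$. Since $\sigma(\alpha)$ is monotone, Eq. (15) shows that $s_w$ converges and that $s_w-s_1=O(1/\alpha)$.

Put $E_w=\int_0^{s_w}|u_s|^2ds=E(s_w,\alpha)+O(1/\alpha)$. From $\bar W\ge-LP$ we get $\sigma(\alpha)-s_w\ge(M-M_0-7\eta)/(LP\alpha)$. Also $(\sigma(\alpha)-s_w)E_w\le G\le M$. These give an upper bound on $E_w$.

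For a lower bound, let $\Sigma>0$ be the infimum of $\int\bar W_+^{1/2}|du|$ over paths from $0$ to $\{\bar W<0\}$. The Cauchy–Schwarz inequality gives $Q(s_w,\alpha)E_w\ge\Sigma^2$. Together,

$$\frac{\Sigma^2}{M_0+3\eta}\le\frac{E_w}\alpha\le\frac{LP\,M}{M-M_0-7\eta}. \tag{25}$$

Since $E(S,\alpha)\ge E_w-CS$, this proves (iii).

### The critical law

Equation (3) gives $P=g\mu^2\Gamma/3+O(\Gamma^2)$, and $\Gamma'(H_c)>0$. So $P$ vanishes linearly.

Let $w_c$ and $\bar W_c$ be the potentials at $H_c$. Let $z_c=2|\mu(H_c)|$ and $\gamma=\int_0^{z_c}\sqrt{w_c}\,dz$. The only zeros of $\bar W_c$ are $0$ and $(z_c,\dots,z_c)$. For $H$ close to $H_c$, we therefore have $\bar W\ge(1-\delta)\bar W_c$ outside the $\delta$-ball around the second zero. Two consequences follow.

- Every chain crosses the barrier between $s_1$ and $s_w$, that is, within a distance $O(1/\alpha)$.
- Since $\bar W_c^{1/2}|du|\ge\sum_i\sqrt{w_c(u_i)}\,|du_i|$, we have $\Sigma\ge(1-O(\delta))L\gamma$.

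Truncate the kink solving $k'=\sqrt{w_c(k)}$ to obtain a profile on $[0,\ell]$ that rises from $0$ to $z_c$. We can arrange that $e_0=\int k'^2$ and $q_0=\int w_c(k)$ satisfy $e_0q_0\le(1+\delta)\gamma^2$. Take $U=z_2k/z_c$ on $[0,\ell]$, and $U=z_2$ up to $\Lambda=\ell+(1+\delta)q_0/P$. For $H$ near $H_c$ this is a launched profile.

Under Eq. (12), $K$ is nonincreasing, and initially $K=G\le L\Lambda\int U'^2$. We may therefore take $M_0=(1+O(\delta))L\gamma^2/P$. With $M$ large, both sides of Eq. (25) are $LP(1+O(\delta))$. This proves (iv).

### Relaxational dynamics

Let $H<\Delta$ and $\theta=(\Delta-H)/2$. Let $r_\pm$ be the outer roots of $f+H+\Delta=0$. Solve
$$\Phi''+f(\Phi)=\theta,\qquad \Phi(0)=-c_0,\quad\Phi'(0)=0.$$
By the first integral of this equation, $\Phi$ is even, increases with $|x|$, and reaches $r_+$ at a finite distance $\ell_0$.

Almost surely there is an interval of length $2\ell_0$ in $x>0$ on which $h+H\le-\theta$ in all chains. Center $\Phi$ there. Define $\Psi=\min(\Phi,r_+)$ to the left of the center and $\Psi=\min(\Phi,r_-)$ to the right, continued by constants. Then $\Psi$ is a static supersolution.

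The maximum principle gives $\phi^-\le\min(\Phi,r_-)$ and $\phi^+\le r_+$, so $\Psi$ lies above the initial state. By comparison, $\phi\le r_-<0$ beyond the center for all time. This proves (v).

Table I compares the two dynamics in the same medium.

**Table I.** Proven behavior of a sufficiently sharp wall, within the range (2).

| Field | Hamiltonian dynamics | Relaxational dynamics |
|---|---|---|
| $0\le H<H_c$ | no runaway, almost surely | pinned almost surely |
| $H_c<H<\Delta$ | runaway at speed $1$ with positive probability | pinned almost surely |

For the couplings of Ref. [5], the theorem gives $H_c<0.14$ at every width. The relaxational wall is pinned throughout $0\le H\le3.7$. The barrier used for (v) is a rare region of the strip. For infinite width, collective pinning estimates give a relaxational threshold of order $\Delta^{4/3}$ instead [12], which at weak disorder is still much larger than $\Delta^4$.

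## Conclusion

We have proved that the Hamiltonian random-field $\phi^4$ wall has a sharp runaway transition at $H_c=g\mu_3/6$. Above it the wall can propagate forever at the limiting speed, at fields where relaxational motion is pinned with certainty. The rate of energy gain vanishes linearly at $H_c$, and near the transition the leading wall flattens as $1/t$. The difference between Hamiltonian and relaxational dynamics, inferred numerically in Ref. [5], is thus established in this model, with an exact threshold and an exact exponent.

Three limits of the result should be kept in view. The proof needs a continuous $x$ direction and a finite width, and the required initial sharpness depends on that width. It controls the leading wall and not the magnetization of its wake. Below $H_c$ it excludes runaway, but leaves open whether slower motion persists.

## References

[1] N. J. Zhou, B. Zheng and Y. Y. He, Phys. Rev. B **80** (2009) 134425.

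[2] L. Si, X. Liao and N. Zhou, arXiv:1601.00277.

[3] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13** (2011) 411.

[4] J. Fischer and J. Ingmanns, arXiv:2611.32724.

[5] R. H. Dong, B. Zheng and N. J. Zhou, EPL **99** (2012) 56001; arXiv:1209.0513.

[6] J. M. Schwarz and D. S. Fisher, Phys. Rev. Lett. **87** (2001) 096107.

[7] S. Moretti, M. Voto and E. Martinez, arXiv:1705.07489.

[8] S. Coleman, Phys. Rev. D **15** (1977) 2929.

[9] B. Galvão-Sousa and R. L. Jerrard, arXiv:1301.5609.

[10] D. Bödeker and G. D. Moore, JCAP **05** (2009) 009; arXiv:0903.4099.

[11] R. Jinno, T. Konstandin and M. Takimoto, JCAP **09** (2019) 035.

[12] See, e.g., E. Angeli, J. Dudas, A. Thiaville and V. Jeudy, arXiv:2612.32979.
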